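\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\Y}{\mathscr{Y}}

\begin{document}

\title{\bf A direct approach to the combinatorial Yamabe problem on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Ge and Xu on circle packing metrics of constant $\alpha$-curvature, in its full range $\alpha\chi(M)\leq0$. We compute the slope at infinity of the Ricci potential along every ray and read off that the potential is proper. This one formula replaces both the discrete maximum principle and Thurston's existence theorem. The Ricci flow and the two Calabi flows are then handled by a single estimate.
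\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and Preliminaries}

Circle packings turn the search for a constant curvature metric on a surface into a problem with finitely many unknowns. Let $M$ be a closed connected surface with Euler characteristic $\chi=\chi(M)$. Fix a triangulation $\mathcal T=\{V,E,F\}$ with $N$ vertices and a weight $\Phi:E\to[0,\frac\pi2]$. A circle packing metric is a vector $r\in\R^N_{>0}$. It gives the edge $\{ij\}$ the length
\[
l_{ij}=\sqrt{r_i^2+r_j^2+2r_ir_j\cos\Phi_{ij}}.
\]
Since $l_{ij}\leq r_i+r_j<l_{ik}+l_{jk}$, every face $\{ijk\}$ becomes a nondegenerate Euclidean triangle. The curvature $K_i$ is $2\pi$ minus the sum of the angles at $i$, so that $\sum_iK_i=2\pi N-\pi|F|=2\pi\chi$.

The letter $I$ always denotes a nonempty proper subset of $V$. For $x\in\R^N$ we write $x_I=\sum_{i\in I}x_i$. Let $F_I$ be the subcomplex spanned by $I$. Let $Lk(I)$ consist of one pair $(e,v)$ for each face with exactly one vertex $v$ in $I$, where $e$ is the edge opposite to $v$. Put
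\begin{gather*}
b(I)=2\pi\chi(F_I)-\sum_{(e,v)\in Lk(I)}(\pi-\Phi(e)),\\
\Y=\Big\{x\in\R^N\ \Big|\ \sum_ix_i=2\pi\chi,\ \ x_I>b(I)\text{ for all }I\Big\}.
\end{gather*}
The classical existence theorem \cite{T,MR,CL} is the following. We shall not assume it; see Remark \ref{rem-thurston}.

\begin{theorem}\label{thm-thurston}
\textbf{(Thurston, Marden--Rodin, Chow--Luo)} A vector is the curvature $K$ of some circle packing metric if and only if it lies in $\Y$.
\end{theorem}

Chow and Luo \cite{CL} found the metrics with constant $K$ by a Ricci flow, and Ge \cite{Ge} by a Calabi flow. Ge and Xu \cite{GX} extended the theory to the $\alpha$-curvature and its average,
\[
R_{\alpha,i}=\frac{K_i}{r_i^\alpha},\qquad R_{\alpha,av}=\frac{2\pi\chi}{\sum_jr_j^\alpha},\qquad \alpha\in\R.
\]
We regard all quantities as functions of $u_i=\ln r_i$ and set
\[
p_i=\frac{r_i^\alpha}{\sum_jr_j^\alpha},\qquad \varphi=K-2\pi\chi\,p,\qquad
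L=\frac{\partial K}{\partial u},\qquad D=\operatorname{diag}(r_1^\alpha,\dots,r_N^\alpha).
\]
Then $\varphi_i=r_i^\alpha(R_{\alpha,i}-R_{\alpha,av})$, and $R_\alpha$ is constant exactly when $\varphi=0$. With $\Delta_\alpha=-D^{-1}L$, the $\alpha$-Ricci flow, the $\alpha$-Calabi flow and the modified $\alpha$-Calabi flow of \cite{GX} are respectively
\begin{align}
\dot u_i&=R_{\alpha,av}-R_{\alpha,i},\label{ricci}\\
\dot u&=\Delta_\alpha R_\alpha,\label{calabi}\\
\dot u&=-\tfrac12\nabla_u|\varphi|^2.\label{modified}
\end{align}
A solution \emph{converges} if it exists for all $t\geq0$ and $r(t)$ has a limit in $\R^N_{>0}$.

Ge and Xu obtain constant $\alpha$-curvature metrics from a maximum principle for (\ref{ricci}). In \cite[Section 2]{GX2} they raised the following question.

\begin{question}\label{q}
Can their existence criterion be proved more directly, without this maximum principle?
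\end{question}

\subsection{Main results}

We answer Question \ref{q} by giving a new proof of the whole main theorem of \cite{GX}, in its general form \cite[Theorem 1.6]{GX}. Statements (1)--(6) below are those of Ge and Xu. We add (7), through which the proof passes. Define
\[
m_\alpha(I)=\begin{cases}0,&\alpha>0,\\ |I|/N,&\alpha=0,\\ 1,&\alpha<0.\end{cases}
\]

\begin{theorem}\label{main}
Let $(M,\mathcal T,\Phi)$ be as above and let $\alpha\chi\leq0$. Any two constant $\alpha$-curvature metrics are proportional, and the following are equivalent.
\begin{itemize}
\item[(1)] Some circle packing metric has constant $\alpha$-curvature.
\item[(2)] The $\alpha$-Ricci flow (\ref{ricci}) converges.
\item[(3)] The $\alpha$-Calabi flow (\ref{calabi}) converges.
\item[(4)] The modified $\alpha$-Calabi flow (\ref{modified}) converges.
\item[(5)] Some circle packing metric $r^*$ satisfies
\[
2\pi\chi\,\frac{\sum_{i\in I}r_i^{*\alpha}}{\sum_{i\in V}r_i^{*\alpha}}>b(I)\quad\text{for all }I.
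\]
\item[(6)] The set $\Y$ meets $\R^N_{<0}$ if $\alpha>0>\chi$, meets $\R^N_{>0}$ if $\alpha<0<\chi$, and contains $\frac{2\pi\chi}{N}(1,\dots,1)^T$ if $\alpha\chi=0$.
\item[(7)] $2\pi\chi\,m_\alpha(I)>b(I)$ for all $I$.
\end{itemize}
Each of (2)--(4) may be read for one initial metric or for all of them. The convergence is exponentially fast, and the limit has constant $\alpha$-curvature.
\end{theorem}

\begin{remark}
The case $\alpha=2$ is \cite[Theorem 1.5]{GX}, on the curvature $K_i/r_i^2$. The flows are written there in the variables $\ln r_i^2$, which only multiplies the right-hand sides of (\ref{ricci})--(\ref{modified}) by $\frac12,\frac14,\frac14$. In this case (7) says simply that $b(I)<0$ for all $I$.
\end{remark}

In \cite{GX}, existence for $\alpha\chi=0$ is quoted from Thurston. For $\alpha\chi<0$, Theorem \ref{thm-thurston} supplies a metric whose curvatures all have the sign of $\chi$. The evolution equation of the curvature, the maximum principle and explicit comparison solutions then show that the Ricci flow starting there converges. Properness of the Ricci potential is deduced from the critical point so obtained, and the rate of convergence from the spectrum of the linearized flows. The later papers \cite{GX2,GJ,XZ} treat other flows and more general discrete metrics. For the existence of Thurston's packings with constant $\alpha$-curvature, \cite{GX2,GJ} refer back to \cite{GX}.

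We prove properness first. After a direction is split into its level sets, the slope at infinity of the potential in that direction is a positive combination of the numbers $2\pi\chi\,m_\alpha(I)-b(I)$. This is formula (\ref{slope}). It makes Theorem \ref{thm-thurston}, the evolution equation and the maximum principle unnecessary. We also avoid linearizing the flows. Only calculus and the basic existence theory of ordinary differential equations are assumed.

Several ingredients are borrowed. The two lemmas of Section \ref{sec-curv} are essentially known, and are proved here to show that no work is hidden in them. The convex potential and its use as a Lyapunov function come from \cite{CdV,CL,Ge,GX}. Proving existence by properness is the idea of Colin de Verdi\`ere \cite{CdV}, also used by Bobenko and Springborn \cite{BS}. They first construct a coherent angle system by a network flow theorem, a step that we do not need. Chow and Luo \cite{CL} combine Thurston's degeneration formula with a maximum principle and a Palais--Smale condition. Finally, testing properness on rays is standard convex analysis \cite[Section 8]{R}, and the level set decomposition is the one that defines the Lov\'asz extension of a set function \cite{Lo}.

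Section \ref{sec-curv} contains the two lemmas, Section \ref{sec-pot} the slope formula, and Section \ref{sec-flow} the flows and the proof of Theorem \ref{main}. Section \ref{sec-q} records two questions. The three dimensional results of \cite{GX} are not discussed. In Sections \ref{sec-curv}--\ref{sec-flow} we assume $\alpha\chi\leq0$.

\section{Two properties of the combinatorial curvature}\label{sec-curv}

Let $\one=(1,\dots,1)^T$, let $\one^I$ be the indicator vector of $I$, and let $\U=\one^\perp$. The maps $K$, $p$ and $\varphi$ are smooth on $\R^N$ and invariant under $u\mapsto u+t\one$, and $\varphi$ takes values in $\U$. Put $A=\partial\varphi/\partial u$.

For $L$ the next lemma goes back to \cite{T,CdV,CL}, and for $A$ to \cite{GX}. Explicit formulas like (\ref{derivative}) appear in \cite{Z,X}.

\begin{lemma}\label{lem-jac}
The matrices $L$ and $A$ are symmetric and annihilate $\one$. For every nonconstant $\xi\in\R^N$ we have $\xi^TA\xi\geq\xi^TL\xi>0$.
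\end{lemma}

\begin{proof}
Consider a face $\{ijk\}$ with angles $\theta_i,\theta_j,\theta_k$ and area $S$. Write $a_{ij}=r_ir_j\cos\Phi_{ij}\geq0$, and similarly for the other edges. The law of cosines reads
\begin{equation}\label{cosine}
l_{ij}l_{ik}\cos\theta_i=r_i^2+a_{ij}+a_{ik}-a_{jk}.
\end{equation}
With $X=r_i^2+a_{ij}$ and $Y=r_j^2+a_{ij}$, we have $l_{ij}^2=X+Y$ and $\partial\ln l_{ij}/\partial u_j=Y/l_{ij}^2$. Differentiating (\ref{cosine}) in $u_j$ and using $l_{ij}l_{ik}\sin\theta_i=2S$ gives
\begin{equation}\label{derivative}
\begin{aligned}
2S\,l_{ij}^2\,\frac{\partial\theta_i}{\partial u_j}
&=Y(X+a_{ik}-a_{jk})-(X+Y)(a_{ij}-a_{jk})\\
&=r_i^2r_j^2\sin^2\Phi_{ij}+a_{jk}X+a_{ik}Y.
\end{aligned}
\end{equation}
Hence $w_{ij}=\partial\theta_i/\partial u_j$ is nonnegative and symmetric in $i,j$, so $L$ is symmetric. Moreover $w_{ij}=0$ forces $\Phi_{ij}=0$ and $\Phi_{ik}=\Phi_{jk}=\frac\pi2$, which happens for at most one edge of the face. The angle sum is constant, so $\partial\theta_i/\partial u_i=-w_{ij}-w_{ik}$. The face therefore contributes
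\[
w_{ij}(\xi_i-\xi_j)^2+w_{jk}(\xi_j-\xi_k)^2+w_{ik}(\xi_i-\xi_k)^2
\]
to $\xi^TL\xi$. This is positive unless $\xi$ is constant on the face. Since $M$ is connected, $\xi^TL\xi>0$ for nonconstant $\xi$.

Next, $\partial p_i/\partial u_j=\alpha(p_i\delta_{ij}-p_ip_j)$. Thus $A$ is symmetric and
\[
\xi^TA\xi=\xi^TL\xi-2\pi\alpha\chi\sum_{i<j}p_ip_j(\xi_i-\xi_j)^2\geq\xi^TL\xi.
\]
Scaling invariance gives $L\one=A\one=0$.
\end{proof}

The second lemma is Thurston's degeneration formula (see \cite[Proposition 4.1]{CL}), stated along rays and with the usual proof.

\begin{lemma}\label{lem-limit}
Let $u,\xi\in\R^N$, and suppose that $\xi_i<\xi_j$ whenever $i\in I$ and $j\notin I$. Then
\[
K_I(u+t\xi)\to b(I),\qquad p_I(u+t\xi)\to m_\alpha(I)\qquad\text{as }t\to+\infty.
\]
Moreover, $K_I(u)>b(I)$ for all $u$ and all $I$.
\end{lemma}

\begin{proof}
For $i\in I$ and $j\notin I$ we have $r_i/r_j\to0$. This gives the limit of $p_I$, and also $l_{ij}/r_j\to1$ if $\{ij\}$ is an edge. Consider a face $\{ijk\}$.

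If $i$ is its only vertex in $I$, divide (\ref{cosine}) by $r_jr_k$. We get $\cos\theta_i\to-\cos\Phi_{jk}$, so $\theta_i\to\pi-\Phi_{jk}$. If $i$ is its only vertex outside $I$, divide (\ref{cosine}) by $r_i^2$. We get $\cos\theta_i\to1$, so $\theta_j+\theta_k\to\pi$. Hence, if $f_n$ counts the faces with exactly $n$ vertices in $I$,
\[
K_I(u+t\xi)\to2\pi|I|-\pi(f_2+f_3)-\sum_{(e,v)\in Lk(I)}(\pi-\Phi(e)).
\]
Each edge lies on two faces, so $F_I$ has $(f_2+3f_3)/2$ edges and $2\chi(F_I)=2|I|-f_2-f_3$. The limit is therefore $b(I)$.

For the last claim take $\xi=-\one^I$. Then $\frac{d}{dt}K_I(u+t\xi)=-\xi^TL\xi<0$, so $K_I(u)$ exceeds the limit.
\end{proof}

\section{The Ricci potential at infinity}\label{sec-pot}

Since $A$ is symmetric, there is a function $W$ on $\R^N$ with $\nabla W=\varphi$, unique up to a constant. This is the $\alpha$-Ricci potential of \cite{GX}. It is convex by Lemma \ref{lem-jac}, and $W(u+t\one)=W(u)$ because $\varphi\in\U$.

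\begin{proposition}\label{prop-proper}
If (7) holds, every sublevel set of $W|_\U$ is compact. In particular $W$ attains its minimum at some $u^*\in\U$, and $\varphi(u^*)=0$.
\end{proposition}

\begin{proof}
Let $\xi\in\U$ be nonzero, and let $c_1<\dots<c_n$ be its distinct values, so $n\geq2$. With $I_s=\{i\mid\xi_i\leq c_s\}$ we have
\[
\xi=c_n\one-\sum_{s=1}^{n-1}(c_{s+1}-c_s)\one^{I_s}.
\]
Take the inner product with $\varphi(u+t\xi)\in\U$ and apply Lemma \ref{lem-limit} to each $I_s$. For every $u$ this gives
\begin{equation}\label{slope}
\lim_{t\to+\infty}\frac{d}{dt}W(u+t\xi)=\sum_{s=1}^{n-1}(c_{s+1}-c_s)\big(2\pi\chi\,m_\alpha(I_s)-b(I_s)\big).
\end{equation}
By (7) the right-hand side is positive. So a sublevel set $\Omega$ of $W|_\U$ is closed, convex and contains no ray. Such a set is bounded. Indeed, if $u,u^{(k)}\in\Omega$ and $|u^{(k)}|\to\infty$, then any limit point $\xi$ of $(u^{(k)}-u)/|u^{(k)}-u|$ satisfies $u+t\xi\in\Omega$ for all $t\geq0$.
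\end{proof}

\begin{remark}\label{rem-thurston}
Given $x\in\Y$, apply the same proof to a potential of $K-x$. The last factor in (\ref{slope}) becomes $x_{I_s}-b(I_s)>0$, so $K=x$ at a minimum point. Together with the last claim of Lemma \ref{lem-limit}, this proves Theorem \ref{thm-thurston}.
\end{remark}

\section{The combinatorial Ricci and Calabi flows}\label{sec-flow}
\subsection{Convergence of the flows}

Since $R_\alpha=D^{-1}\varphi+R_{\alpha,av}\one$ and $L\one=0$, the flows (\ref{ricci}), (\ref{calabi}) and (\ref{modified}) all have the form
\begin{equation}\label{flow}
\dot u=-B\varphi,\qquad\text{with }B=D^{-1},\quad D^{-1}LD^{-1},\quad A\quad\text{respectively.}
\end{equation}
We need only two facts about them.
\begin{itemize}
\item[(a)] \emph{$y^TBy>0$ for every nonzero $y\in\U$.} Such a $y$ has entries of both signs. So neither $y$ nor $D^{-1}y$ is constant, and Lemma \ref{lem-jac} applies.
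\item[(b)] \emph{The flow preserves $\sum_ih(u_i)$ for a strictly increasing function $h$.} For the first two flows $\one^TD\dot u=0$, and we take $h$ with $h'(s)=e^{\alpha s}$. For the third $\one^T\dot u=0$, and we take $h(s)=s$.
\end{itemize}

\begin{proposition}\label{prop-flow}
If a solution of (\ref{flow}) converges, its limit has constant $\alpha$-curvature. If (7) holds, every solution converges exponentially fast.
\end{proposition}

\begin{proof}
The limit of a solution is a zero of the vector field $B\varphi$, hence of $\varphi$ by (a).

Assume (7). Take $u^*$ from Proposition \ref{prop-proper} and normalize $W(u^*)=0$. Along a maximal solution, $\dot W=-\varphi^TB\varphi\leq0$. So the orthogonal projection $\bar u(t)$ of $u(t)$ to $\U$ stays in the compact convex set $\Omega=\{y\in\U\mid W(y)\leq W(u(0))\}$. In particular the differences $u_i(t)-u_j(t)$ are bounded. By (b), the entries of $u(t)-u(0)$ are neither all positive nor all negative. Hence $u(t)$ is bounded, and it exists for all $t\geq0$.

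On $\Omega$, the eigenvalues of $A|_\U$ lie in some interval $[\lambda,\Lambda]$ with $\lambda>0$. Put $d=|\bar u-u^*|$. Integrating $A=\operatorname{Hess}W$ along the segment from $u^*$ to $\bar u$ gives
\[
\lambda d\leq|\varphi|\leq\Lambda d,\qquad \tfrac12\lambda d^2\leq W\leq\tfrac12\Lambda d^2.
\]
Thus $W$ and $|\varphi|^2$ are comparable along the solution. By (a) and the boundedness of $u(t)$, there are positive constants $c,\kappa,C$ with
\[
\dot W\leq-c|\varphi|^2\leq-2\kappa W,\qquad |\dot u|\leq C\sqrt W.
\]
Therefore $|\dot u(t)|\leq C\sqrt{W(u(0))}\,e^{-\kappa t}$, and $u(t)$ converges exponentially fast.
\end{proof}

\subsection{Existence and uniqueness of constant curvature metrics}

\begin{proof}[Proof of Theorem \ref{main}]
If $\varphi(u)=\varphi(u+\xi)=0$, then $\int_0^1\xi^TA(u+t\xi)\xi\,dt=0$. By Lemma \ref{lem-jac}, $\xi$ is constant, so the two metrics are proportional.

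(1)$\Rightarrow$(5). At a constant $\alpha$-curvature metric, $2\pi\chi\,p_I=K_I>b(I)$ by Lemma \ref{lem-limit}.

(5)$\Leftrightarrow$(6). Statement (5) says that $2\pi\chi\,p\in\Y$ for some metric. If $\alpha\chi\neq0$, the vector $2\pi\chi\,p$ ranges over all vectors with sum $2\pi\chi$ whose entries have the sign of $\chi$. If $\alpha\chi=0$, it always equals $\frac{2\pi\chi}N\one$.

(5)$\Rightarrow$(7). Since $0<p_I<1$ and $\alpha\chi\leq0$, we have $\chi\,m_\alpha(I)\geq\chi\,p_I$ for $\alpha\neq0$. For $\alpha=0$ the two sides are equal.

By Proposition \ref{prop-flow}, (7) implies (2), (3) and (4) for all initial metrics, with the stated rate and limit. By the same proposition, any one of (2), (3), (4) for a single initial metric implies (1).
\end{proof}

\section{Some questions}\label{sec-q}

\begin{enumerate}
\item Condition (7) is a criterion of Thurston's type, as requested in \cite[Section 7]{GX}, but only for $\alpha\chi\leq0$. Formula (\ref{slope}) holds for every $\alpha$. However, if $\alpha>0$ and $\chi>0$, then (7) always fails, because $b(I)=2\pi(\chi-1)\geq0$ when $I$ omits exactly one vertex. Constant $\alpha$-curvature metrics can still exist, as the regular tetrahedron shows. What is the right criterion when $\alpha\chi>0$?
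\item For inversive distance circle packings the potential has a convex extension to $\R^N$ when $\alpha\chi\leq0$ \cite{GJ}, but the triangle inequalities are no longer automatic. When does a minimum point of the extension have only nondegenerate faces?
\end{enumerate}

\end{document}
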